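\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Manifolds of generalized Kummer type with zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

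\begin{abstract}
We classify projective hyperk\"ahler manifolds of generalized Kummer type and Picard number at least three that have no birational automorphism of positive entropy. In all dimensions together, there are $36$ possibilities for the N\'eron--Severi lattice with its set of exceptional classes. In $23$ of them the birational automorphism group is finite, so that the manifold is a Mori dream space. As an application, we determine which Enriques quotients of generalized Kummer varieties constructed by Oguiso and Schr\"oer have finite birational automorphism group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Convention}
We work over $\mathbb{C}$. A \emph{manifold of Kummer type} is a projective hyperk\"ahler manifold that is deformation equivalent to the generalized Kummer variety $K_n(S)$ of an abelian surface $S$. Its dimension is $2n\geq 4$, and we put $N=n+1$ throughout. We write $(x,y)$ for the Beauville--Bogomolov form. The lattice $A_2$ is negative definite, and $U(k)$ has a basis $e,f$ with $e^2=f^2=0$ and $(e,f)=k$.

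\section{Introduction}
The N\'eron--Severi lattices of K3 surfaces with finite automorphism group and Picard number $\rho\geq 3$ form a finite list, which was determined by V.~V.~Nikulin \cite{Nikulin1}, \cite{Nikulin2} and E.~B.~Vinberg \cite{Vinberg4}. The corresponding problem for Enriques surfaces was solved by Nikulin \cite{Nikulin3} and S.~Kond\=o \cite{Kondo}, and in positive characteristic, for smooth K3 covers, by G.~Martin \cite{Martin}. More recently, X.~Yu \cite{Yu} and S.~Brandhorst and G.~Mezzedimi \cite{BM} extended the list for K3 surfaces to those all of whose automorphisms have zero entropy.

For a projective hyperk\"ahler manifold $X$, the group to consider is $\Bir(X)$. We say that $X$ has \emph{zero entropy} if every element of $\Bir(X)$ acts on $H^2(X,\bbZ)$ with spectral radius $1$. This holds if $\Bir(X)$ is finite, which for the known deformation types is equivalent to $X$ being a Mori dream space \cite[Corollary 3.10]{Denisi}. The case $\rho\leq 2$ is understood by work of K.~Oguiso \cite{Oguiso2}.

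For $\rho\geq 3$, there are finiteness theorems. In each known deformation class, only finitely many N\'eron--Severi lattices occur for manifolds with finite $\Bir(X)$; see F.~A.~Denisi, C.~Onorati, F.~Rizzo and S.~Viktorova \cite{DORV}, and E.~Amerik, A.~Soldatenkov and M.~Verbitsky \cite{ASV}, who call the resulting subvariety of the moduli space the Nikulin--Vinberg locus. Denisi, Oguiso, Onorati, Rizzo and Viktorova \cite[\S 2]{DOORV} extended this finiteness to zero entropy and raised the problem of describing the lattices explicitly.

We solve this problem for the generalized Kummer series, in every dimension. The answer depends on the lattice $\NS(X)$ together with its set of \emph{roots}, the primitive classes proportional to stably prime exceptional classes. A single root $d$ determines all of them: they are the vectors of square $-2N$ congruent to $\pm d$ modulo $N$.

\begin{mainthm}[Classification]
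Let $X$ be a manifold of Kummer type of dimension $2n$ with $\rho(X)\geq 3$.
\begin{enumerate}
\item $X$ has zero entropy if and only if it has a root $d$ such that $(\NS(X),d)$ is one of the $36$ pairs in Table \ref{main}.
\item In this case, the number $s$ of prime exceptional divisors on $X$ is as in Table \ref{main}. The group $\Bir(X)$ is finite exactly in the $23$ cases with $s<\infty$.
\item All $36$ cases occur, and they are mutually exclusive.
\end{enumerate}
\end{mainthm}

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|l|l|}
\hline
Type & $n$ & $\NS(X)$ & Parameter & $s$\\ \hline\hline
$\I$ & $2$ & $U(k)\oplus\bbZ d$ & $k=1,2,3,4$ & $3,4,\infty,6$\\
 & $3$ & & $k=1,2,3,4$ & $3,4,6,\infty$\\
 & $4$ & & $k=1,2$ & $4,8$\\
 & $5$ & & $k=1,2$ & $4,6$\\
 & $6$ & & $k=1$ & $6$\\
 & $7$ & & $k=1,2$ & $6,\infty$\\
 & $8$ & & $k=1$ & $\infty$\\
 & $9$ & & $k=1$ & $8$\\ \hline
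$\II_a$ & $3$ & $(U(k)\oplus\bbZ d)+\bbZ\frac{e+d}{2}$ & $k=4,8$ & $4,\infty$\\
$\II_b$ & $3$ & $(U(k)\oplus\bbZ d)+\bbZ\frac{e+d}{2}+\bbZ\frac{f+d}{2}$ & $k=4,8,12,16$ & $3,4,6,\infty$\\
$\II_c$ & $3$ & $(U(16)\oplus\bbZ d)+\bbZ\frac{e+d}{2}+\bbZ\frac{e\pm f}{4}$ & either sign & $\infty,\infty$\\
$\II_d$ & $3$ & $(U(4)\oplus\bbZ d)+\bbZ\frac{e+f}{2}$ & & $\infty$\\
$\II_e$ & $3$ & $(U(4)\oplus\bbZ d)+\bbZ\frac{e+f+d}{2}$ & & $\infty$\\ \hline
$\III$ & $2$ & $\langle 2m\rangle\oplus A_2$ & $m=2,4,6,9$ & $4,4,6,9$\\
 & & & $m=3,12$ & $\infty,\infty$\\ \hline
$\IV$ & $2$ & $U(k)\oplus A_2$ & $k=1,2,3$ & $4,6,\infty$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Classification. In all cases $d^2=-2n-2$. For types $\III$ and $\IV$, the root $d$ lies in $A_2$.}
\label{main}
\end{table}

In particular, the list remains finite when the dimension is allowed to vary.

\begin{corollary*}
A manifold of Kummer type has a birational automorphism of positive entropy if $\rho\geq 5$, or if $\rho\geq 4$ and its dimension is at least $6$, or if $\rho\geq 3$ and its dimension is at least $20$. These bounds are sharp.
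\end{corollary*}

For example, if $E$ and $F$ are non-isogenous elliptic curves, then $K_n(E\times F)$ is a Mori dream space precisely for $n\in\{2,3,4,5,6,7,9\}$. For $n=8$ it has zero entropy but infinitely many birational automorphisms.

By the work of E.~Markman \cite{Markman} and K.~Yoshioka \cite{Yoshioka}, the problem is one about a hyperbolic reflection group. Since all roots are congruent up to sign, their mirrors can meet only for $n=2$, and then only at the angle $\pi/3$. This bounds the Picard number. We then locate three or four prime exceptional divisors that determine the lattice up to a short list of overlattices, and we recover the remaining divisors from them. Recognizing a whole configuration from such a \emph{critical} part of it is a technique used for Enriques surfaces in \cite{Kondo} and \cite{Martin}, and we adopt the term from the latter. In rank $3$, we find the critical part by Nikulin's method of narrow parts of polygons \cite{Nikulin2}. After rescaling, the roots lie in a lattice from the lists for K3 surfaces, so most of our polyhedra already appear there. Our proofs do not use these lists and need no computer.

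The classification also applies to Enriques manifolds covered by manifolds of Kummer type. In Theorem \ref{enriques} we show that exactly ten of the cases in the construction of Oguiso and S.~Schr\"oer \cite{OS} have finite birational automorphism group. The largest has dimension $18$.

The paper is organized as follows. In \S\ref{prelim}, we pass to lattices and study the corners and cusps of the movable cone. In \S\ref{secI},\,\dots,\,\S\ref{secIV}, we compute this cone for the four types. In \S\ref{classification}, we show that there are no further cases, and \S\ref{secEnriques} treats Enriques manifolds.

\section{Preliminaries}\label{prelim}

\subsection{Roots and the movable cone}
Let $X$ be of Kummer type. Parallel transport from $K_n(S)$ identifies $H^2(X,\bbZ)$ with $\Lambda=U^{\oplus 3}\oplus\bbZ\delta$, where $\delta^2=-2N$ and $2\delta$ is the class of the Hilbert--Chow divisor. Monodromy operators act as $\pm1$ on the discriminant group \cite[Theorem 2.3]{Mongardi}, so $\pm\delta$ is well defined modulo $N\Lambda$.

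\begin{definition}
A \emph{root} of $X$ is a class $d\in\NS(X)$ with $d^2=-2N$ and $d\equiv\pm\delta$ modulo $N\Lambda$. We denote the set of roots by $\Delta_X$. The hyperplane $d^\perp$ is the \emph{mirror} of $d$.
\end{definition}

A root satisfies $(d,\Lambda)\subseteq N\bbZ$, so the only integer greater than $1$ that could divide it is $2$. This is excluded by the congruence if $N$ is even, and by the value of $d^2$ if $N$ is odd. Thus roots are primitive.

\begin{proposition}[Markman {\cite[\S 1, \S 6]{Markman}}, Yoshioka \cite{Yoshioka}]\label{torelli}
\leavevmode
\begin{enumerate}
\item The interior of the movable cone of $X$ is a connected component of the complement of the mirrors in the positive cone. Its facets correspond bijectively to the prime exceptional divisors of $X$.
\item The monodromy group has finite index in $\Or(\Lambda)$. A monodromy operator that is a Hodge isometry and preserves the movable cone is induced by an element of $\Bir(X)$.
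\item $\Bir(X)$ has finitely many orbits on the set of prime exceptional divisors.
\end{enumerate}
\end{proposition}

\begin{remark}\label{mukai}
In \cite{Yoshioka} and \cite[\S 2]{Mongardi}, the mirrors are described in the Mukai lattice $U^{\oplus4}$, where $\Lambda=v^\perp$ for $v=(1,0,-N)$ and $\pm\delta=(1,0,N)$. They are the hyperplanes $u^\perp$ with $u^2=0$ and $(u,v)\in\{1,2\}$. Doubling $u$ if necessary, assume that $(u,v)=2$. Then $u$ and $d=v-Nu$ cut out the same hyperplane of $v^\perp$. As $v\equiv\pm\delta$ modulo $N$, the vectors $\pm d$ obtained in this way are exactly those of our definition.
\end{remark}

\begin{definition}
An \emph{$N$-lattice} is an even lattice $L$ of signature $(1,\rho-1)$, $\rho\geq3$, together with a set of \emph{roots} $\Delta$, which is either empty or of the form
\[
\Delta=\{r\in L\mid r^2=-2N,\ r\equiv\pm d \bmod NL\}
\]
for a primitive vector $d$ with $d^2=-2N$ and $(d,L)\subseteq N\bbZ$. In the second case we denote it by $(L,d)$, where $d$ may be any root. We put
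\[
r\cdot r'=(r,r')/N,
\]
so that roots satisfy $r\cdot r=-2$.
\end{definition}

Let $\Or^+(L,\Delta)$ be the group of isometries preserving $\Delta$ and the positive cone. It has finite index in $\Or(L)$ and contains the group $W$ generated by the reflections in the roots. We fix a closed chamber $P$ of $W$ in the hyperbolic space of $L$ and let $\Gamma\subseteq \Or^+(L,\Delta)$ be its stabilizer. Then $\Or^+(L,\Delta)=W\rtimes\Gamma$, so $P/\Gamma$ has finite volume. We say that $(L,\Delta)$ has \emph{zero entropy} if all elements of $\Gamma$ have spectral radius $1$, and \emph{positive entropy} otherwise.

The roots that are non-negative on $P$ and define its facets are called \emph{simple}. We use the following standard facts (see \cite{Vinberg}). Distinct simple roots have non-negative product. If some simple roots bound a polyhedron of finite volume, then there are no other simple roots. Every rational point at infinity is $W$-equivalent to a point at infinity of $P$, and a small horoball around it meets only the mirrors through it. Isotropic vectors will always be taken in the closure of the positive cone.

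\begin{corollary}\label{dictionary}
For the $N$-lattice $(\NS(X),\Delta_X)$, with $P$ given by the movable cone, the map $\Bir(X)\to\Gamma$ has finite kernel and its image has finite index. Moreover, $X$ has zero entropy if and only if $(\NS(X),\Delta_X)$ has.
\end{corollary}

\begin{proof}
The kernel fixes an ample class, so it is finite. The elements of a subgroup of finite index in $\Gamma$ extend by the identity on the transcendental lattice to monodromy operators, and Proposition \ref{torelli}(2) applies to these. Finally, the eigenvalues of a Hodge isometry of the transcendental lattice have absolute value $1$.
\end{proof}

\begin{lemma}\label{existence}
Let $(L,d)$ be an $N$-lattice of rank $3$, or let $N=3$, $L=U(k)\oplus A_2$ and $d\in A_2$. Then $(L,d)$ is the $N$-lattice of a manifold of Kummer type.
\end{lemma}

\begin{proof}
Let $v^2=2N$ and let $M$ be obtained from $L\oplus\bbZ v$ by adjoining $u=(v-d)/N$. This is an even lattice, since $u^2=0$, $(u,v)=2$ and $(u,L)\subseteq\bbZ$. In $M$, the vector $v$ is primitive and $v^\perp=L$.

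Every even lattice of rank $r$ embeds primitively into $U^{\oplus r}$. Hence $M$ embeds primitively into $U^{\oplus4}$ in the first case. In the second case, $(u,x)=1$ for some $x\in A_2$, so $M\cong U\oplus M'$ with $M'$ of rank $3$, and the same holds. Primitive vectors of $U^{\oplus 4}$ of equal square are equivalent, so we may assume that $v=(1,0,-N)$. Then $L\subset\Lambda$ is primitive and $d\equiv\pm\delta$ modulo $N$. By the surjectivity of the period map and the projectivity criterion \cite{Huybrechts}, a very general period in $L^\perp$ gives the required manifold.
\end{proof}

\subsection{Corners, cusps and symmetries}
Let $x\in L$ with $x^2=-2$. The reflection $s_x$ fixes every root modulo $NL$, hence it preserves $\Delta$. Therefore $s_x\in\Gamma$ as soon as $x^\perp$ meets the interior of $P$. A face of $P$ of codimension $2$ will be called a \emph{corner}; points at infinity do not count as faces.

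\begin{lemma}\label{corner}
\leavevmode
\begin{enumerate}
\item If $r,r'$ are roots with $r'\equiv\varepsilon r$ modulo $NL$, where $\varepsilon=\pm1$, then $r\cdot r'\equiv-2\varepsilon$ modulo $N$.
\item If $N\geq4$, distinct mirrors are disjoint. If $N=3$, the roots orthogonal to a point lying on two mirrors form a root system of type $A_2$.
\item Let $d,d'$ be the simple roots of a corner. Then $x=(d-d')/3$ lies in $L$, we have $x^2=-2$ and $(x,d)=-3$, and $s_x\in\Gamma$. The vectors $x$ and $d$ span an orthogonal direct summand $A_2$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $r'=\varepsilon r+Ny$. Comparing squares gives $\varepsilon(r,y)=-Ny^2/2$, so $r\cdot r'=-\varepsilon(2+Ny^2/2)$. This proves (1). Distinct mirrors meet only if $|r\cdot r'|\leq1$, which by (1) forces $N=3$ and $r\cdot r'=\pm1$. A finite root system with one root length and without orthogonal roots is of type $A_1$ or $A_2$, so (2) follows.

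In (3) we have $d\cdot d'=1$, hence $d\equiv d'$ modulo $3L$. The hyperplane $x^\perp$ bisects the corner, so $s_x\in\Gamma$. The dual of $A_2=\bbZ x+\bbZ d$ is generated by $A_2$ and $d/3$. Since $(d/3,L)\subseteq\bbZ$, the orthogonal projection of $L$ to $A_2\otimes\mathbb{Q}$ lies in $A_2$.
\end{proof}

We call $x$ the \emph{bisector} of the corner.

\begin{definition}
Let $f\in L$ be a primitive isotropic vector orthogonal to a root $r$. We call $f$ a \emph{half cusp} if $N=4$ and $f\equiv r$ modulo $2L$. We put $\hat f=2f$ if $f$ is a half cusp and $\hat f=Nf$ otherwise.
\end{definition}

\begin{lemma}\label{cusp}
In this situation, for $j\in\bbZ$, the vector $r+jf$ is a root if and only if $jf\in\bbZ\hat f$. If $L$ has rank $3$, $r$ is simple and $f$ is an end of the corresponding side of $P$, then $\hat f-r$ is the other simple root orthogonal to $f$.
\end{lemma}

\begin{proof}
We have $r+jf\equiv r$ modulo $NL$ if and only if $N\mid j$. If $r+jf\equiv-r$, then $(2r+jf)/N\in L$ has square $-8/N$, so $N=4$. As $r$ and $f$ are primitive, $2r+jf\in4L$ means that $j\equiv2$ modulo $4$ and that $f$ is a half cusp. In rank $3$, the group $f^\perp/\bbZ f$ has rank $1$. So the roots orthogonal to $f$ are the vectors in $\pm r+\bbZ\hat f$, and the second claim follows.
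\end{proof}

\begin{lemma}\label{criteria}
Let $(L,\Delta)$ be an $N$-lattice.
\begin{enumerate}
\item If $\Gamma$ contains the reflections in two vectors $x,y$ with $(x,y)^2>x^2y^2$, then the entropy is positive.
\item If $H\subseteq\Gamma$ is a subgroup and $P/H$ has finite volume, then $H$ has finite index.
\item If all points at infinity of $P$ are rational, then the entropy is zero.
\item If some isotropic vector of $L$ is orthogonal to no root, then $\Gamma$ is infinite.
\item Suppose that the entropy is zero. Then no face of $P$ of dimension at least $2$, including $P$ itself, is a complete hyperbolic subspace. Moreover, the points at infinity of all $1$-dimensional faces are rational.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the two hyperplanes are ultraparallel, so the product of the reflections is a hyperbolic translation. Part (2) follows by comparing volumes. If $g\in\Gamma$ has spectral radius $\lambda>1$, its attracting fixed point is a point at infinity of $P$. This point is irrational because $\lambda$ is an algebraic unit, which proves (3). If $\Gamma$ is finite, then $P$ has finite volume, so all its points at infinity lie on mirrors. This gives (4).

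For (5), let $K\subseteq L$ be the primitive sublattice spanning a face $F$. Suppose that $K$ has rank at least $3$, or has rank $2$ and is anisotropic. Then $K$ has an isometry of spectral radius greater than $1$. A power of it extends by the identity on $K^\perp$ to some $g\in\Or^+(L,\Delta)$. If $F$ is a complete subspace, then $g$ preserves $F$ and fixes the roots orthogonal to $F$. Hence $g\in\Gamma$, a contradiction. If $K$ has rank $2$ and $F$ is not the whole geodesic, then a mirror crosses this geodesic. Its translates under the powers of $g$ show that $F$ is compact.
\end{proof}

\begin{remark}
Part (4) is the lattice form of the fact that a fibration with infinite Mordell--Weil group produces infinitely many birational automorphisms. See \cite[\S4]{Dolgachev} for Enriques surfaces and \cite{Oguiso1} for Lagrangian fibrations.
\end{remark}

\subsection{Mirrors with two rational ends}\label{twocusps}
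Let $(L,d)$ have rank $3$ and suppose that $d^\perp$ contains two distinct primitive isotropic vectors $e,f$. Put $k=(e,f)$ and
\[
\mu=\hat e\cdot\hat f,\qquad [x,y,z]=x\hat e+y\hat f+zd .
\]
Thus $\mu$ equals $Nk$, $2k$ or $k$ if none, one or both of $e,f$ are half cusps, and
\[
[x,y,z]\cdot[x',y',z']=\mu(xy'+x'y)-2zz'.
\]
For integers $x,y,z$, the vector $[x,y,z]$ is a root provided that
\begin{equation}\label{rooteq}
z^2-\mu xy=1\quad\text{and}\quad z\equiv\pm1\bmod N .
\end{equation}
Indeed, $\hat e$ and $\hat f$ lie in $NL$, or are congruent to $2d$ modulo $4L$ in the case of a half cusp.

We identify the circle at infinity with $\bbR\cup\{\infty\}$ by $\tau\mapsto[\tau^2,\mu,-\mu\tau]$. The mirror of $d$ joins $0$ and $\infty$. If $z^2-\mu xy=1$ and $y\neq0$, the geodesic $[x,y,z]^\perp$ joins the points $(-z\pm1)/y$. The reflection $\sigma$ in $[1,-1,0]$ exchanges $x$ and $y$, and it acts by $\tau\mapsto\mu/\tau$.

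Put $d_0=d$ and $d_1=[0,1,-1]$, define $d_2,d_3,\dots$ by Table \ref{polygons}, and put $d_{-j}=\sigma(d_j)$.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|l|}
\hline
$\mu$ & $N$ & $d_2,d_3,\dots$ & Vertices of $P_0$\\ \hline\hline
$4$ & $4$ & none & $0,2,\infty$\\
$5$ & $5$ & $[4,4,-9]$ & $0,2,\frac52,\infty$\\
$6$ & $3,6$ & $[2,2,-5]$ & $0,2,3,\infty$\\
$7$ & $7$ & $[4,6,-13]$, $[3,3,-8]$ & $0,2,\frac73,3,\frac72,\infty$\\
$8$ & $4$ & $[1,1,-3]$ & $0,2,4,\infty$\\
$8$ & $8$ & $[2,3,-7]$, $[6,6,-17]$ & $0,2,\frac83,3,4,\infty$\\
$10$ & $5,10$ & $[2,4,-9]$, $[3,4,-11]$, $[6,6,-19]$ & $0,2,\frac52,3,\frac{10}3,4,5,\infty$\\
$12$ & $3,4,6$ & $[1,2,-5]$, $[2,2,-7]$ & $0,2,3,4,6,\infty$\\
$16$ & $4,8$ & $d_j=[\frac{j^2-j}2,\frac{j^2+j}2,1-2j^2]$ & $\frac{4j}{j+1}$, $j\in\bbZ$\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Ideal polygons}
\label{polygons}
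\end{table}

\begin{lemma}\label{polygon}
Suppose that $(\mu,N)$ appears in Table \ref{polygons} and that distinct mirrors are disjoint. Let $P$ be the chamber having $d$ as a simple root.
\begin{enumerate}
\item The entropy is zero, and $\Gamma$ is finite if $\mu\neq16$.
\item Let $\mu\neq16$. Then $P$ is the ideal polygon $P_0$ of Table \ref{polygons}, unless one of the following holds:
\begin{itemize}
\item $P_0$ has more than four sides and $r_\mu=\frac1{\mu-4}[4,4,-\mu-4]$ is a root;
\item $\mu=10$ and $P$ is a pentagon.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
All $d_j$ satisfy \eqref{rooteq}, and their mirrors join consecutive vertices in the last column. So $P_0$ is a union of chambers, one of which is $P$. It has finite area if $\mu\neq16$. If $\mu=16$, its points at infinity are its vertices and their limit $4$. Now (1) follows from Lemma \ref{criteria}(2) and (3).

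In (2), $P$ is an ideal polygon, and $d_{-1},d_0,d_1$ are consecutive simple roots by Lemma \ref{cusp}. If $P$ and $P_0$ have $s$ and $s_0$ sides, then $s-2$ divides $s_0-2$, by comparing areas. If $s=3$, then $d_{-1}\cdot d_1=\mu-2$ equals $2$, so $s_0=3$. If $s=4$, the fourth side joins $2$ and $\mu/2$, so $r_\mu$ is a root. The only other possibility with $s<s_0$ is $(s,s_0)=(5,8)$.
\end{proof}

\section{Lattices of type $\I$}\label{secI}

\begin{theorem}\label{thmI}
Let $L=U(k)\oplus\bbZ d$ with $d^2=-2N$, and assume that $4\leq\mu=Nk\leq16$.
\begin{enumerate}
\item If $\mu\in\{4,5,6,7,8,10,12\}$ and $N\neq12$, then $P$ is the polygon of Table \ref{polygons} and $\Gamma$ is finite.
\item If $\mu\in\{9,16\}$ and $N\neq16$, then the entropy is zero and $\Gamma$ is infinite.
\item In all other cases, the entropy is positive.
\end{enumerate}
\end{theorem}

The case $\mu=3$ is contained in Theorem \ref{thmIII}.

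\begin{proof}
Neither $e$ nor $f$ is a half cusp, and $R=\bbZ d+NL$ consists of the vectors $[x,y,z]$ with integral coordinates. Hence $\Delta$ is exactly the set of integral solutions of \eqref{rooteq}. Let $\Delta'\supseteq\Delta$ be the set of all $r\in R$ with $r\cdot r=-2$. For $r,r'\in\Delta'$ we have $(r\cdot r')^2\equiv4z^2z'^2\equiv4$ modulo $\mu$, and $r\cdot r'\equiv2$ modulo $4$ if $\mu=4$. So $|r\cdot r'|\geq2$, and the mirrors of $\Delta'$ are disjoint. Let $P'\subseteq P$ be the chamber for $\Delta'$ with simple root $d$. Then $d_{\pm1}$ are simple roots of $P'$, since $d+d_{\pm1}$ is isotropic and primitive in $R$. Every isometry of $R$ preserving $P'$ has a power that preserves $L$ and $\Delta$, and this power lies in $\Gamma$.

For (1), we apply Lemma \ref{polygon}. The vector $r_\mu$ is not in $R$ for $\mu=7,10,12$, and $r_8=[1,1,-3]$ is not a root for $N=8$. If $\mu=10$ and $P$ were a pentagon, then $\sigma\in\Gamma$ would fix one of its vertices. But these are rational, and the fixed points of $\sigma$ are $\pm\sqrt{10}$.

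Let $\mu=16$ and $N\neq16$. The entropy is zero by Lemma \ref{polygon}. The isotropic vector $[1,1,-4]$ has product $16(x+y)+8z$ with a root $[x,y,z]$. This is non-zero as $z$ is odd, so $\Gamma$ is infinite by Lemma \ref{criteria}(4).

Let $\mu=N\in\{12,16\}$ and put $r=[1,\frac\mu4-1,1-\frac\mu2]\in\Delta'\setminus\Delta$. Since $r+d_1$ is isotropic and primitive in $R$, the geodesic $r^\perp$ is a side of $P'$. It is not the mirror of a root, so it meets the interior of $P$. The reflection in $r$ preserves $L$ and sends $d$ to $-d$ modulo $NL$, so it lies in $\Gamma$. The same holds for $\sigma(r)$. As $r\cdot\sigma(r)$ equals $10$ or $62$, the entropy is positive.

The remaining values are $\mu\in\{9,11,13,14,15\}$. Put $u=[2,\frac{\mu-1}2,-\mu]$ for odd $\mu$ and $u=[1,3,-7]$ for $\mu=14$. Then $u\cdot u$ equals $-2\mu$ and $-14$, respectively, and $u\cdot R\subseteq\mu\bbZ$. So the reflection in $u$ preserves $R$. It also preserves $P'$, because $u\cdot d_1=0$ and the whole mirror of $d_1$ is a side of $P'$. For $u'=[1,-1,0]$ we find
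\[
\frac{(u\cdot u')^2}{(u\cdot u)(u'\cdot u')}=
\begin{cases}(\mu-5)^2/16&\text{if $\mu$ is odd,}\\ 2&\text{if $\mu=14$.}\end{cases}
\]
If $\mu\neq9$, this exceeds $1$, and the entropy is positive.

If $\mu=9$, then $\Delta=\Delta'$, and $u^\perp$ and $u'^\perp$ have the common end $\tau=3$. Together with the mirrors of $d_0$ and $d_1$, they bound a quadrilateral of finite area. Hence the product of the two reflections is a parabolic isometry, and the quotient of $P$ by any non-trivial power of it has finite area. We conclude by Lemma \ref{criteria}(2).
\end{proof}

\section{Lattices of type $\II$}\label{secII}
Here $N=4$, so distinct mirrors are disjoint. The ten lattices of type $\II$ in Table \ref{main} are even and satisfy $(d,L)\subseteq4\bbZ$, and $d,e,f$ are primitive in them. For $\II_a$, only $e$ is a half cusp and $\mu=2k$. For $\II_b$ and $\II_c$, both $e$ and $f$ are half cusps and $\mu=k$. For $\II_d$ and $\II_e$, neither is a half cusp and $\mu=16$.

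\begin{theorem}\label{thmII}
The lattices of type $\II$ have zero entropy. If $\mu=4,8,12$, then $P$ is an ideal polygon with $3,4,6$ sides, respectively. If $\mu=16$, then $\Gamma$ is infinite.
\end{theorem}

\begin{proof}
We have $r_{12}\cdot d=4$, so $r_{12}$ is not a root by Lemma \ref{corner}(1). Thus the first two claims follow from Lemma \ref{polygon}.

Let $\mu=16$ and consider the rational isotropic vector $c=\frac14[1,1,-4]$. It equals $\frac e2+f-d$ for $\II_a$, it equals $\frac{e+f}2-d$ for $\II_b$ and $\II_c$, and it equals $e+f-d$ for $\II_d$ and $\II_e$. Evaluating on the generators in Table \ref{main}, we find $(c,L)\subseteq4\bbZ$ and $(c,d)=8$ in all cases. Hence $(c,r)\equiv8$ modulo $16$ for every root $r$, and Lemma \ref{criteria}(4) applies.
\end{proof}

\begin{remark}
The lattices of type $\II_a$ with $k=4$ and of type $\II_d$ are both isomorphic to $\langle2\rangle\oplus\langle-2\rangle\oplus\langle-8\rangle$. The group $\Gamma$ is finite for the first and infinite for the second. So the roots cannot be omitted from the classification.
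\end{remark}

\section{Lattices of type $\III$}\label{secIII}
Let $N=3$ and $L=\bbZ h\oplus A_2$ with $h^2=2m$. Let $d\in A_2$ have square $-6$, and let $x_0\in A_2$ be a vector of square $-2$ orthogonal to $d$. We write $(j,p,q)=jh+px_0+qd$. This vector has square $2mj^2-2p^2-6q^2$. It lies in $L$ if and only if $j\in\bbZ$ and $p,q$ are both in $\bbZ$ or both in $\frac12+\bbZ$.

Let $P$ be the chamber having a corner at $h$ with simple roots $d$ and $d_-=(0,-\frac32,-\frac12)$. The bisector of this corner is $x=(0,\frac12,\frac12)$.

\begin{theorem}\label{thmIII}
\leavevmode
\begin{enumerate}
\item Suppose that $m$ is not a square. Then the side of $d$ ends in a second corner. The entropy is zero if and only if $m\in\{2,3,6,12\}$. For $m=2$ and $m=6$, $P$ is a compact quadrilateral and hexagon, respectively. For $m=3,12$, the group $\Gamma$ is infinite.
\item Suppose that $m=\kappa^2$ with $\kappa>0$. Then the side of $d$ ends at infinity, and the next simple root $d_+$ satisfies $d_-\cdot d_+=3\kappa-1$. For $\kappa=1,2,3$, $P$ has finite area and $3,4,9$ sides, respectively. For $\kappa=4$, the entropy is positive. For $\kappa=1$, we have $L=U\oplus\bbZ d_+$.
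\end{enumerate}
\end{theorem}

\begin{proof}
As in Lemma \ref{corner}, the roots $r'$ with $r\cdot r'=1$ for a given root $r$ are the vectors $r-3y$ with $y\in L$, $y^2=-2$ and $(y,r)=-3$. Equivalently, $y=(r-w)/2$ with
\begin{equation}\label{crossing}
w\in r^\perp,\qquad w^2=-2,\qquad w\equiv r\bmod 2L .
\end{equation}
The two mirrors then cross at the point $r^\perp\cap w^\perp$. For $r=d$, the solutions of \eqref{crossing} are the $w=(j,p,0)$ with $p^2-mj^2=1$ and $j$ even.

(1) Let $(j,p)$ be the smallest such solution in positive integers. It gives the second corner on the side of $d$, with bisector $y=(d-w)/2$, and $(x,y)=(p-3)/2$. If $p>7$, the entropy is positive by Lemma \ref{criteria}(1). The values $p=3,5,7$ give $mj^2=8,24,48$, that is, $m=2$, $m=6$ and $m\in\{3,12\}$. In these cases, $x^\perp$, $y^\perp$ and $d^\perp$ bound a triangle whose angle opposite to $d^\perp$ is $\pi/2$, $\pi/3$ and $0$, respectively. The translates of this triangle under $\langle s_x,s_y\rangle$ fill out $P$. This group has order $4$ for $m=2$ and order $6$ for $m=6$. In the last case it is infinite and $s_xs_y$ is parabolic. Now use Lemma \ref{criteria}(2).

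(2) The equation $p^2-\kappa^2j^2=1$ forces $j=0$, so the side of $d$ ends at $f=(1,\kappa,0)$. By Lemma \ref{cusp}, $d_+=(3,3\kappa,-1)$. We compute
\[
d_-\cdot d_+=3\kappa-1,\qquad (d_+,h)=6\kappa^2,\qquad(d_+,x_0)=-6\kappa,\qquad(d_+,x)=3-3\kappa .
\]
If $\kappa$ is odd, then $(d_+,L)\subseteq6\bbZ$. Hence $\bbZ d_+$ is an orthogonal summand of $L$, and no mirror crosses that of $d_+$.

If $\kappa=1$, then $d_-,d,d_+$ bound a triangle of finite area. The complement of $d_+$ is even and unimodular, so it is $U$.

If $\kappa=2$, the simple root $s_x(d_+)=d_+-3x$ has product $1$ with $d_+$. So $d,d_+,s_x(d_+),d_-$ bound a quadrilateral with angles $0,\pi/3,0,\pi/3$.

If $\kappa=3$, the vector $y=(-2,-\frac{11}2,\frac32)$ has square $-2$ and is orthogonal to $d_+$, so $s_y\in\Gamma$. We have $(x,y)=1$, and both $x$ and $y$ are non-positive on the side of $d$. Hence this side and one half of the side of $d_+$ span a sector of angle $\pi/3$ between $x^\perp$ and $y^\perp$. Its six translates form a polygon of finite area with nine sides.

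If $\kappa=4$, the vector $y=(-6,-23,4)$ has square $-2$ and is orthogonal to $d_+$. Up to sign it is the only such vector, because its reflection must exchange the two primitive isotropic vectors of $d_+^\perp$. Since $y\not\equiv d_+$ modulo $2L$, no mirror crosses that of $d_+$, by \eqref{crossing}. Thus $s_y\in\Gamma$. As $(x,y)=11$, the entropy is positive.
\end{proof}

\section{Lattices of type $\IV$}\label{secIV}

\begin{theorem}\label{thmIV}
Let $N=3$, $L=Q\oplus A_2$ and $d\in A_2$, where $Q$ has rank $2$ and contains primitive isotropic vectors $e,f$ with $(e,f)=k>0$. Then the entropy is zero if and only if $k\leq3$. For $k=1$ and $k=2$, $P$ is an ideal tetrahedron and an ideal cube, respectively. For $k=3$, the group $\Gamma$ is infinite.
\end{theorem}

\begin{proof}
By Lemma \ref{corner}(2), the geodesic from $e$ to $f$ is a corner of a chamber $P$, with simple roots $d_1,d_2\in A_2$. Modulo $e$, the roots orthogonal to $e$ form a root system of rank $2$ with one root length, so they are $\pm d_1,\pm d_2,\pm(d_1+d_2)$. By Lemma \ref{cusp}, the third simple root at $e$ is $d_3=3e-d_1-d_2$. Likewise, $d_4=3f-d_1-d_2$ is simple. We have $d_3\cdot d_4=3k-2$, and all other products $d_i\cdot d_j$ with $i\neq j$ equal $1$. If $k=1$, these four roots bound a regular ideal tetrahedron.

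Let $k\geq2$, and let $H\subseteq\Gamma$ be generated by the reflections in the bisectors
\[
x_0=\tfrac13(d_2-d_1),\qquad x_1=\tfrac13(d_3-d_2),\qquad x_2=\tfrac13(d_4-d_2).
\]
Their products are
\begin{gather*}
(x_0,x_1)=(x_0,x_2)=1,\qquad(x_1,x_2)=k-2,\\
(d_1,x_0)=3,\qquad(d_1,x_1)=(d_1,x_2)=0 .
\end{gather*}
The group $H$ contains the reflection in $x_0+x_1$, and $(x_0+x_1,x_2)=k-1$. So the entropy is positive if $k\geq4$.

For $k=2,3$, the vectors $d_1,x_0,x_1,x_2$ bound a Coxeter simplex $T$. Omitting $x_1$ or $x_2$ leaves the diagram $\tilde G_2$, and omitting $x_0$ leaves a spherical diagram. Omitting $d_1$ leaves $A_3$ if $k=2$ and $\tilde A_2$ if $k=3$. Hence $T$ has finite volume. As $P\subseteq H\cdot T$, the group $H$ has finite index in $\Gamma$. For $k=2$, $H$ has order $24$, and the six images of $d_1$ bound an ideal cube. For $k=3$, $H$ is infinite and fixes the isotropic vector $x_0+x_1+x_2$, so its elements have spectral radius $1$.
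\end{proof}

\section{The classification theorem}\label{classification}
By \S\ref{secI},\,\dots,\,\S\ref{secIV}, all entries of Table \ref{main} have zero entropy. We now prove the converse.

\begin{theorem}\label{classthm}
An $N$-lattice of zero entropy is isomorphic to exactly one of the $N$-lattices in Table \ref{main}.
\end{theorem}

\begin{proof}[Proof of the Main Theorem (assuming Theorem \ref{classthm})]
Part (1) follows from Corollary \ref{dictionary}, and (3) follows from Lemma \ref{existence}. For (2), we use Proposition \ref{torelli}(1). We have computed $P$ in all cases where $\Gamma$ is finite. In the other cases, the simple roots span $L\otimes\mathbb{Q}$, so the infinite group $\Gamma$ permutes them faithfully and $s=\infty$.
\end{proof}

\subsection{Preparations for the proof}

\begin{lemma}\label{binary}
Let $K$ be an even lattice of rank $2$ containing primitive isotropic vectors $e,f$ with $(e,f)=k>0$. Then $K=\bbZ f+\bbZ\frac{e+if}{l}$ for coprime integers $i$ and $l>0$ with $l^2\mid k$.
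\end{lemma}

\begin{proof}
Complete $f$ to a basis $f,b$ and write $e=lb-if$ with $l>0$. Then $\gcd(i,l)=1$, and $b^2=2ik/l^2$ is even.
\end{proof}

\begin{definition}
Let $L$ have rank $3$ and let $d_-,d,d_+$ be the simple roots of three consecutive sides of $P$. Put $\alpha=d_-\cdot d$, $\beta=d\cdot d_+$ and $a=d_-\cdot d_+$, so that $\alpha,\beta\in\{1,2\}$. We call the triple \emph{critical} if one of the following holds:
\begin{itemize}
\item $\alpha=\beta=1$;
\item $\alpha\neq\beta$ and $a\leq11$;
\item $\alpha=\beta=2$ and $a\leq14$.
\end{itemize}
\end{definition}

The next lemma is a version of Nikulin's bound for narrow parts \cite{Nikulin2}, in a form that allows infinitely many sides.

\begin{lemma}\label{narrow}
An $N$-lattice of rank $3$ and zero entropy has a critical triple.
\end{lemma}

\begin{proof}
By Lemmas \ref{criteria}(5) and \ref{cusp}, $P$ has a side, and every side has a neighbor at both ends. A discrete group of isometries of the hyperbolic plane without hyperbolic elements is finite or has a parabolic fixed point. In both cases, $\Gamma$ fixes a vector $c\neq0$ in the closure of the cone over $P$. By Lemma \ref{existence} and Proposition \ref{torelli}(3), $c\cdot r$ takes only finitely many values on simple roots $r$. Choose $d$ such that $c\cdot d$ is maximal, and let $d_\pm$ be its neighbors.

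The three roots form a basis of $L\otimes\bbR$. Their Gram matrix has positive determinant, and its adjugate is
\[
B=\begin{pmatrix}4-\beta^2&2\alpha+a\beta&\alpha\beta+2a\\ 2\alpha+a\beta&4-a^2&2\beta+a\alpha\\ \alpha\beta+2a&2\beta+a\alpha&4-\alpha^2\end{pmatrix}.
\]
Scale $c$ such that $t=(c\cdot d_-,\,c\cdot d,\,c\cdot d_+)$ has middle entry $1$. Its other entries then lie in $[0,1]$. Since $c^2\geq0$, we have $tBt^{T}\geq0$. All entries of $B$ except possibly the central one are non-negative, so the sum of all entries of $B$ is non-negative. This sum is $23+10a-a^2$ if $\alpha\neq\beta$, and $(14-a)(a+2)$ if $\alpha=\beta=2$.
\end{proof}

\subsection{Proof of the classification theorem}
Let $(L,\Delta)$ have zero entropy.

\medskip\noindent\emph{Step 1: Rank at least $4$.}
By Lemma \ref{criteria}(5), $P$ has a facet, and this facet is not a complete hyperplane. So $P$ has a corner and $N=3$. By Lemma \ref{corner}, the corner is a complete subspace and $L=Q\oplus A_2$. Applying Lemma \ref{criteria}(5) again, we see that $Q$ has rank $2$ and is isotropic. Theorem \ref{thmIV} gives $k\leq3$, and then $Q=U(k)$ by Lemma \ref{binary}. This is type $\IV$.

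\medskip
In Steps 2, 3 and 4, $L$ has rank $3$ and $d_-,d,d_+$ is a critical triple.

\medskip\noindent\emph{Step 2: The side of $d$ has a corner.}
We may assume that $\alpha=1$. By Lemma \ref{corner}(3), we are in the situation of \S\ref{secIII}. If $m$ is not a square, then $m\in\{2,3,6,12\}$. If $m=\kappa^2$, then $\beta=2$ and $3\kappa-1\leq11$. Theorem \ref{thmIII} excludes $\kappa=4$. So we obtain type $\III$, or type $\I$ with $N=3$ and $k=1$.

\medskip
In the remaining cases, the side of $d$ is a complete geodesic with ends $e,f$. We use the notation of \S\ref{twocusps}. By Lemma \ref{cusp}, $d_-=\hat e-d$ and $d_+=\hat f-d$, so $\mu=a+2\leq16$. Let $K=d^\perp\subset L$, and let $l$ be as in Lemma \ref{binary}. Since $(d,L)\subseteq N\bbZ$, either $L=K\oplus\bbZ d$, or $L$ is obtained from $K\oplus\bbZ d$ by adjoining one vector $(w+d)/2$ with
\begin{equation}\label{glue}
w\in K\setminus2K,\qquad(w,K)\subseteq2\bbZ,\qquad w^2\equiv2N\bmod8 .
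\end{equation}
Only the class of $w$ modulo $2K$ matters. Whenever we find a root $r$ with $L=U(k')\oplus\bbZ r$ and $Nk'\leq16$, Theorems \ref{thmI} and \ref{thmIII} show that $(L,r)$ is one of the entries of type $\I$.

\medskip\noindent\emph{Step 3: Neither $e$ nor $f$ is a half cusp.}
Here $Nk\leq16$, so $k\leq5$.

\begin{itemize}
\item Let $k$ be odd. Then $K=U(k)$ and \eqref{glue} has no solution, so we obtain type $\I$.

\item Let $k=2$, so that $K=U(2)$ and $N\leq8$. If $L=K\oplus\bbZ d$, we obtain type $\I$. Otherwise, up to exchanging $e$ and $f$, either $w=e+f$ and $N=6$, or $w=e$ and $N=8$. (For $N=4$, $e$ would be a half cusp.) In both cases, $|\det L|=2N$ and $d_+=Nf-d$ satisfies $(d_+,L)\subseteq2N\bbZ$. Hence $L=U\oplus\bbZ d_+$, which is of type $\I$.

\item Let $k=4$ and $l=1$. Then $N\leq4$, and all squares in $K=U(4)$ are divisible by $8$. So either $L=K\oplus\bbZ d$, or $N=4$ and $w=e+f$. These are types $\I$ and $\II_e$.

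\item Let $k=4$ and $l=2$, so that $K=\langle2\rangle\oplus\langle-2\rangle$ with basis $\frac{e+f}2,\frac{e-f}2$. If $N=4$, the only solution of \eqref{glue} is $w=e$, which is excluded. So $L=K\oplus\bbZ d$ is of type $\II_d$.

If $N=3$, the only solution is $w=\frac{e-f}2$. It would satisfy \eqref{crossing}, so a mirror would cross the side of $d$. Hence $L=K\oplus\bbZ d$. Then $d_+=3f-d$ satisfies $(d_+,L)\subseteq6\bbZ$. Its complement is spanned by $f$ and $\frac{e+3f}2-d$, which are isotropic with product $2$. So $L=U(2)\oplus\bbZ d_+$ is of type $\I$.
\end{itemize}

\medskip\noindent\emph{Step 4: There is a half cusp.}
We may assume that $e$ is one. Then $N=4$ and $w=e$, so $k$ is even. The vector $f$ is a half cusp if and only if $e\equiv f$ modulo $2K$, that is, if and only if $l$ is even.

If $l$ is even, then $\mu=k\leq16$. So either $l=2$ and $k\in\{4,8,12,16\}$, or $l=4$ and $k=16$. These are types $\II_b$ and $\II_c$.

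If $l$ is odd, then $\mu=2k\leq16$, so $l=1$. For $k=4,8$ we obtain type $\II_a$. For $k=2,6$, put $b=(e+d)/2$. The root $d_+=4f-d$ satisfies $(d_+,e)=4k$ and $(d_+,b)=2k+4$. Hence $(d_+,L)\subseteq8\bbZ$, and $\bbZ d_+$ is an orthogonal summand. Its complement is spanned by $f$ and $b'=b+\frac{k+2}4d_+$. Here $(f,b')=k/2$, and $b'^2$ equals $6$ for $k=2$ and $30$ for $k=6$. So the complement is $U(k/2)$, and we obtain type $\I$.

\medskip\noindent\emph{Step 5: The entries are distinct.}
The entries with $n\geq4$ are distinguished by $n$ and the determinant. For $n=2$, the rank, the determinant and the existence of a corner suffice.

Let $n=3$. If $e$ is a half cusp on the side of $d$, the reflection in the $(-2)$-vector $(d-e)/2$ lies in $\Gamma$ and exchanges the two sides at $e$. For types $\II_b$ and $\II_c$, this applies at both ends of the side of $d$, and the two reflections carry $d$ to all roots $d_j$ of Table \ref{polygons}. (For $\mu=16$, note that $d_i\cdot d_j=4(i-j)^2-2$ depends only on $|i-j|$.) So for these types $P=P_0$, the group $\Gamma$ is transitive on the sides, and all vertices are half cusps. All other entries have a vertex that is not a half cusp. Using this, the determinant and the finiteness of $\Gamma$, only the following pairs remain.
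\begin{itemize}
\item Type $\I$ with $k=2,4$ and type $\II_a$ with $k=4,8$: only the latter lattices represent $-2$.
\item Types $\II_d$ and $\II_e$: the first lattice represents $2$, while all squares in the second are divisible by $4$.
\item The two lattices of type $\II_c$: the complement of every simple root has the quadratic form $8xy\pm2y^2$, which represents $2$ only for the upper sign.
\end{itemize}
This completes the proof of Theorem \ref{classthm}. \qed

\section{Enriques manifolds}\label{secEnriques}
An \emph{Enriques manifold} is a quotient $Y=X/G$ of a hyperk\"ahler manifold by a non-trivial finite group acting freely \cite{BNS}, \cite{OS}. The order of $G$ is the \emph{index} of $Y$. It divides $\chi(\mathcal{O}_X)=n+1$. The manifold $X$ is projective, the lattice $L_Y=H^2(X,\bbZ)^G$ lies in $\NS(X)$, and $\Bir(Y)$ is the quotient by $G$ of the normalizer of $G$ in $\Bir(X)$ (see \cite[\S2.3]{PS}). We define zero entropy for $Y$ as for $X$.

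In the examples of \cite[\S6]{OS}, we have $X=K_n(S)$ with $S=(E\times F)/T$ for elliptic curves $E,F$ and a finite subgroup $T$ meeting both factors trivially. The group $G$ is generated by an affine automorphism of $S$ with linear part $(1,\zeta)$, where $\zeta$ is a root of unity of order $|G|$. Either $T=0$ and the index is $2$, $3$ or $4$, or $|T|=2$ and the index is $2$. Examples with $T=0$ were found independently in \cite{BNS}.

\begin{theorem}\label{enriques}
Let $Y=X/G$ be an Enriques manifold with $X$ of Kummer type and $b_2(Y)\geq3$.
\begin{enumerate}
\item $Y$ has zero entropy if and only if $(L_Y,\Delta_X\cap L_Y)$ appears in Table \ref{main}. The group $\Bir(Y)$ is finite if and only if it appears there with $s<\infty$. In particular, both properties are invariant under deformations of $Y$.
\item For the examples above and their deformations, the dimensions in which these properties hold are given in Table \ref{enriquestable}.
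\end{enumerate}
\end{theorem}

\begin{table}[!htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Index & $|T|$ & $\Bir(Y)$ finite & $\Bir(Y)$ infinite, zero entropy\\ \hline\hline
$2$ & $1$ & $6,10,14,18$ & --\\
$2$ & $2$ & $6,10$ & $14$\\
$3$ & $1$ & $4,10$ & $16$\\
$4$ & $1$ & $6,14$ & --\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Dimensions of Enriques manifolds of zero entropy}
\label{enriquestable}
\end{table}

\begin{proof}
Suppose that the mirror of a root $d\in\Delta_X$ contains a point $h$ of the positive cone of $L_Y$. By Lemma \ref{corner}, the roots orthogonal to $h$ form a system of type $A_1$, or of type $A_2$ if $n=2$. The group $G$ acts on this system. It permutes a basis of simple roots, because it fixes an ample class. Since $|G|=3$ if $n=2$, this permutation is trivial, and so $d\in L_Y$. Hence the movable cone of $X$ meets $L_Y\otimes\bbR$ in a chamber of the $N$-lattice $(L_Y,\Delta_X\cap L_Y)$. Let $\Gamma_Y$ be the stabilizer of this chamber. We obtain a map $\Bir(Y)\to\Gamma_Y$, and its kernel is finite because it fixes an ample class.

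The elements of a subgroup of finite index in $\Gamma_Y$ extend by the identity on $L_Y^\perp$ to monodromy operators of $X$. These are Hodge isometries, they commute with $G$, and they preserve the movable cone. By Proposition \ref{torelli}(2), they are induced by birational automorphisms. Let $B\subseteq\Bir(X)$ be the group of all of these. We now argue as in \cite[\S3]{PS}. The group $\Aut_0(X)$ of automorphisms acting trivially on $H^2(X,\bbZ)$ is finite, and $B$ normalizes the finite group $G\cdot\Aut_0(X)$. So a subgroup of finite index in $B$ centralizes $G$. Therefore the image of $\Bir(Y)$ has finite index in $\Gamma_Y$, and (1) follows from the classification of $N$-lattices.

In the examples, $H^2(S,\bbZ)^G$ has rank $2$. It contains the classes of the images of $E$ and $F$, which are primitive and isotropic with product $|T|\leq2$. By Lemma \ref{binary}, $L_Y=U(|T|)\oplus\bbZ\delta$. Table \ref{enriquestable} now consists of the entries of type $\I$ with $k=|T|$ for which the index divides $n+1$.
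\end{proof}

\begin{remark}
This differs from the case of Enriques surfaces, where the automorphism group is infinite in general and becomes finite only for special members of the family \cite{Kondo}, \cite{Nikulin3}.
\end{remark}

\end{document}
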